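\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tb}{\mathcal{V}}
\newcommand{\tw}{\mathcal{W}}
\newcommand{\qmV}{\mathscr{V}}
\newcommand{\qm}{\mathsf{QM}}
\newcommand{\vss}{\widehat{\mathscr{O}}_{\mathrm{vir}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cv}{\hat{V}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\begin{document}

\title{A short proof of rationality of the capped descendent vertex in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

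\begin{abstract}
We give an elementary proof that the $K$-theoretic capped descendent vertex of the
instanton moduli space is a rational function, for every rank, charge and descendent.
Summing geometric series shows that, once an explicit denominator is cleared, the
expansions of the bare vertex at $q=0$ and $q=\infty$ have coefficients rational in
the K\"ahler parameter. Liouville's theorem then transfers rationality to the capped
vertex. No quantum groups, stable envelopes, difference equations or changes of
framing are needed. The proof also gives an explicit denominator for the poles that
depend on~$q$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Summary}
Generating functions of curve counts with descendent insertions are expected to be
rational in many situations. For stable pairs on local curves this was proved by
Pandharipande and Pixton \cite{PP}, the key case being the capped 1-leg vertex. In
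$K$-theory, the capped vertex is defined through quasimaps \cite{O}. Its rationality
for the instanton moduli spaces $\cM(n,r)$ is the main theorem of Smirnov's paper
\cite{S}.

The method of \cite{S} is to raise the rank until the capped vertex becomes classical,
and then to send the new framing parameters to zero. The limit of the capping operator
is computed using the quantum toroidal algebra, stable envelopes, and the quantum
difference and Knizhnik--Zamolodchikov equations \cite{OS}. Ayers and Smirnov
\cite{AS} obtained closed formulas for exterior powers in this way, and Zhu \cite{Z}
extended the strategy to all Nakajima varieties. The recent preprint \cite{W}, of which
we have seen only excerpts, also treats capped descendents by enlarging the framing.
In the opposite direction, Aganagic and Okounkov \cite{AO} used stable envelopes to
express relative insertions through descendents.

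Here we prove the rationality theorem (Theorem \ref{ratth}) with $n$ and $r$ fixed and
without representation theory. From geometry we take only the foundations of the
theory in \cite{O}: properness of the relative evaluation map, and the localization
formula. The idea is to expand everything in the equivariant parameter $q$ of the
source curve. For the bare vertex, the coefficients of this expansion are sums of
geometric series in $z$ (Theorem \ref{expth}). The capped vertex is then determined by
linear equations with these coefficients, so it is rational too. The capping operator
is never computed.

Several of the ideas have earlier sources. Playing polynomiality in $q$ against the
limits $q\to0,\infty$ is the rigidity argument of \cite[Section 7]{O} and \cite{AO},
where it is applied to insertions for which the limits exist. Recovering a fundamental
solution from a hypergeometric series by Birkhoff factorization goes back to
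\cite{CG,G}, and in $K$-theory to \cite{IMT}; our Liouville argument is a variant of
the proof that this factorization is unique. Cutting the set of reverse plane
partitions into simplicial cones is the basic device of Stanley's theory of
$P$-partitions \cite{St}. Rationality of bare vertices at special values of the
equivariant parameters appears in \cite{PP,DKK}. What we add is Theorem \ref{expth},
and the observation that it forces the Birkhoff factors to be defined over the field
of rational functions of $z$.

In the rest of this section we fix notation, state the two theorems, and deduce
Theorem \ref{ratth} from Theorem \ref{expth}. In Section \ref{vers} we write down the
bare vertex and prove Theorem \ref{expth}.

\subsection{Instanton moduli}
Fix $n,r\geq1$. Let $X=\cM(n,r)$ be the moduli space of torsion-free sheaves on
$\PP^2$ of rank $r$ with $c_2=n$, framed along the line at infinity. It is acted on by
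a torus $\bT$ with coordinates $a_1,\dots,a_r$, which change the framing, and
$t_1,t_2$, which scale the plane. We put
$$
\hbar=t_1t_2,\qquad \bF=\Q(a_1,\dots,a_r,t_1^{1/2},t_2^{1/2}).
$$
The $\bT$-fixed points are the $r$-tuples $\lambda$ of Young diagrams with $n$ boxes in
total. Let $N$ be their number. The weights of the tautological bundle $\tb$ at
$\lambda$ are
$$
\varphi_\Box=a_k\,t_1^{i}\,t_2^{j},\qquad \Box=(i,j)\in\lambda^{(k)},\quad i,j\geq0 .
$$
They are pairwise distinct, and the set $\varphi_\lambda=\{\varphi_\Box\}$ determines
$\lambda$. We identify a localized $K$-theory class on $X$ with the column vector of
its restrictions to the $N$ fixed points. The canonical bundle $\cK$ has weight
$\hbar^{nr}$ at each of them.

\subsection{Vertex functions}
We use the quasimap theory of \cite{O}. A quasimap of degree $d$ from $\PP^1$ to $X$
includes a bundle $\qmV$ on $\PP^1$ of rank $n$ and degree $d$. The torus $\C^*_q$
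acts on $\PP^1$ with fixed points $p_1,p_2$ and with tangent weight $q$ at $p_1$. Let
$\qm^d_{p_2}$ be the space of stable quasimaps nonsingular at $p_2$, and
$\widehat{\qm}{}^d_{p_2}$ the space of stable quasimaps relative to $p_2$. Each has an
evaluation map to $X$ and a symmetrized virtual structure sheaf $\vss$.

A \textit{descendent} is a symmetric Laurent polynomial $\tau(x_1,\dots,x_n)$; by
linearity we allow coefficients in $\bF$. The \textit{bare} and \textit{capped}
vertices are\footnote{As in \cite{S}, we replace $z$ by $(-1)^rz$ in all generating
series without further mention. This has no effect on rationality.}
\begin{align*}
V^{(\tau)}(z)&=\sum_{d\geq0}z^d\,\ev_{p_2,*}
\Big(\qm^d_{p_2},\ \vss\otimes\tau(\qmV|_{p_1})\Big),\\
\cv^{(\tau)}(z)&=\sum_{d\geq0}z^d\,\widehat{\ev}_{p_2,*}
\Big(\widehat{\qm}{}^d_{p_2},\ \vss\otimes\tau(\qmV|_{p_1})\Big).
\end{align*}
Both begin with $\tau(\tb)\cK^{1/2}$. The first pushforward is defined by
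localization, so $V^{(\tau)}\in\bF(q)[[z]]^N$. The map $\widehat{\ev}_{p_2}$ is proper
\cite[Section 7.4.1]{O} and $\C^*_q$ acts trivially on $X$, so
\begin{equation}\label{proper}
\cv^{(\tau)}\in\bF[q^{\pm1}][[z]]^N .
\end{equation}

Let $\alpha,\beta\geq0$ be the smallest integers such that every exponent of every
variable in $\tau$ lies in $[-\alpha,\beta]$. Put $y=\hbar^{-r/2}z$ and
\begin{equation}\label{denom}
D_\tau=\prod_{k=1}^{n}\left(\prod_{l=1}^{k\alpha}\big(1-q^{-l}y^k\big)
\prod_{l=1}^{k(\beta-r)}\big(1-q^{l}\hbar^{rk}y^k\big)\right),
\end{equation}
where a product with upper limit at most $0$ equals $1$.

\begin{Theorem}\label{ratth}
For all $n$, $r$ and $\tau$, the components of $\cv^{(\tau)}(z)$ are Taylor series in
$z$ of elements of $\bF(q,z)$. More precisely,
$$
D_\tau\,\cv^{(\tau)}\in\bF(z)[q^{\pm1}]^N .
$$
\end{Theorem}

The first assertion is Theorem 2 of \cite{S}. The square roots in $\bF$ are implicit
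there, since they occur already in $\cK^{1/2}$.

\subsection{Capping operator}
A $\C^*_q$-fixed relative quasimap consists of a fixed quasimap nonsingular at $p_2$
and, possibly, a chain of non-parametrized (rubber) components attached at $p_2$.
Localization therefore gives \cite[Sections 7.1 and 7.4]{O}
\begin{equation}\label{cap}
\cv^{(\tau)}(z)=\Psi(z)\,V^{(\tau)}(z),\qquad \Psi(z)=1+\sum_{d>0}\Psi^{[d]}z^d,
\end{equation}
where the \textit{capping operator} $\Psi$ does not depend on $\tau$, and
$$
\Psi^{[d]}(\gamma)=\ev_{\mathrm{out},*}\left(\qm^{d}_{\mathrm{rubber}},\
\frac{\vss\otimes\ev_{\mathrm{in}}^*(\cK^{-1/2}\gamma)}{1-q\psi}\right).
$$
Here $\ev_{\mathrm{in}}$ and $\ev_{\mathrm{out}}$ are the evaluations at the two ends
of the chain, and $\psi$ is the cotangent line at the attaching point. We need only
the following standard consequence of this formula.

\begin{Proposition}[{\cite[Section 7.1]{O}}]\label{psilim}
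For $d>0$, the matrix $\Psi^{[d]}\in\Mat_N\bF(q)$ is regular at $q=0$ and vanishes at
$q=\infty$.
\end{Proposition}

\begin{proof}
The torus $\C^*_q$ acts trivially on the rubber space and on the numerator, so $q$
enters only through $(1-q\psi)^{-1}$. The matrix elements are computed on the
$\bT$-fixed locus, which is proper. On each of its components, some power of $\psi$ is
a character times a unipotent class. Thus $\psi$ is an invertible element of a
finite-dimensional $\bF$-algebra. For such an element, $(1-q\psi)^{-1}$ is regular at
$q=0$ and vanishes at $q=\infty$.
\end{proof}

\subsection{Expansion theorem}
For $f\in\bF(q)[[z]]$, expand the coefficient of each power of $z$ at $q=0$ and at
$q=\infty$. This defines ring homomorphisms
$$
f\mapsto f_0\in\bF((q))[[z]],\qquad f\mapsto f_\infty\in\bF((q^{-1}))[[z]].
$$
Let $\bR=\bF(z)\cap\bF[[z]]$ be the ring of rational functions regular at $z=0$. We
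regard $\bR((q))=\bR[[q]][q^{-1}]$ as a subring of $\bF((q))[[z]]$. Thus
$f_0\in\bR((q))$ means two things: the powers of $q$ in $f_0$ are bounded below,
uniformly in the power of $z$, and the coefficient of each power of $q$ is rational
in~$z$.

\begin{Theorem}\label{expth}
The series $U=D_\tau V^{(\tau)}$ satisfies
$$
U_0\in\bR((q))^N,\qquad U_\infty\in\bR((q^{-1}))^N .
$$
If $\alpha=0$ then $U_0\in\bR[[q]]^N$. If $\beta=0$ then
$U_\infty\in\bR[[q^{-1}]]^N$.
\end{Theorem}

The proof is in Section \ref{pfexp}.

\subsection{Proof of the main Theorem \ref{ratth}}\label{pfrat}
Put $P^{(\tau)}=D_\tau\cv^{(\tau)}$ and $\bL=\bF((z))$.

\medskip\noindent\textit{Step 1: $P^{(\tau)}$ is a Laurent polynomial in $q$.}
By Proposition \ref{psilim},
$$
\Psi_0\in\Mat_N\bF[[z,q]],\qquad \Psi_\infty\in1+q^{-1}\Mat_N\bF[[z,q^{-1}]].
$$
By (\ref{proper}), the series $P^{(\tau)}$ coincides with both of its expansions. So
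(\ref{cap}) gives, with $U=D_\tau V^{(\tau)}$,
\begin{equation}\label{two}
P^{(\tau)}=\Psi_0\,U_0,\qquad P^{(\tau)}=\Psi_\infty\,U_\infty .
\end{equation}
By Theorem \ref{expth}, the first equation bounds the powers of $q$ in $P^{(\tau)}$
from below and the second bounds them from above, uniformly in the power of $z$. Hence
$$
P^{(\tau)}\in\bF[[z]][q^{\pm1}]^N .
$$
For the same reason, $P^{(\tau)}$ is a polynomial in $q$ if $\alpha=0$, and a
polynomial in $q^{-1}$ if $\beta=0$.

\medskip\noindent\textit{Step 2: two bases.}
The sets $\varphi_\lambda$ are distinct, so they are separated by the elementary
symmetric functions of the $x_i$, and also by those of the $x_i^{-1}$. By
interpolation, there are symmetric polynomials $\tau^+_\lambda$ in the $x_i$ and
$\tau^-_\lambda$ in the $x_i^{-1}$ such that
$\tau^\pm_\lambda(\varphi_\mu)=\hbar^{-nr/2}\delta_{\lambda\mu}$. Let $P_\pm$ be the
matrix with columns $P^{(\tau^\pm_\lambda)}$. It equals $1$ at $z=0$, so Step 1 gives
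\begin{equation}\label{pm}
P_+\in1+z\Mat_N\bF[[z]][q],\qquad P_-\in1+z\Mat_N\bF[[z]][q^{-1}].
\end{equation}
Extend the $z$-adic absolute value to an algebraic closure $\overline{\bL}$, and let
$c\in\overline{\bL}$. If $|c|\leq1$, then $|\det P_+-1|<1$ at $q=c$, so $P_+$ is
invertible there. In the same way, $P_-$ is invertible at $q=c$ if $|c|\geq1$.

\medskip\noindent\textit{Step 3: Liouville's theorem.}
Let $\ell:\bL\to\bF(z)$ be any $\bF(z)$-linear map with $\ell(1)=0$. Apply it to
Laurent series in $q^{-1}$ coefficient by coefficient, and to matrices entry by entry.
A coefficient of a product of two Laurent series is a finite sum, so
$$
\ell(fg)=\ell(f)\,g\qquad\text{for } f\in\bL((q^{-1})),\ \ g\in\bF(z)((q^{-1})).
$$
By Theorem \ref{expth}, this applies to the second equation in (\ref{two}). For every
$\tau$ we obtain
\begin{equation}\label{ell}
\ell(P^{(\tau)})=\ell(\Psi_\infty)\,U_\infty=A\,P^{(\tau)},\qquad\text{where }
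A=\ell(\Psi_\infty)\,\Psi_\infty^{-1}.
\end{equation}
The matrix $A$ does not depend on $\tau$. It lies in $q^{-1}\Mat_N\bL[[q^{-1}]]$
because $\ell(1)=0$. Taking $\tau=\tau^\pm_\lambda$ in (\ref{ell}) gives
$$
A=\ell(P_+)\,P_+^{-1}=\ell(P_-)\,P_-^{-1}.
$$
Here $\ell(P_\pm)$ is a polynomial in $q^{\pm1}$, with the same sign as in (\ref{pm}).
Hence $A$ is a rational function of $q$ over $\bL$. By Step 2, the first expression has
no pole with $|q|\leq1$ and the second has no pole with $|q|\geq1$. So $A$ is a
polynomial in $q$ which vanishes at $q=\infty$, that is, $A=0$.

Now (\ref{ell}) says that $\ell(P^{(\tau)})=0$ for every $\tau$ and every $\ell$ as
above. An element of $\bL$ outside $\bF(z)$ is linearly independent of $1$ over
$\bF(z)$, so some $\ell$ does not vanish on it. Therefore all coefficients of the
Laurent polynomial $P^{(\tau)}$ lie in $\bF(z)$. \qed

\section{Bare vertex}\label{vers}
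Sections \ref{fixsec}--\ref{explsec} contain the usual localization computation of the
bare vertex; compare \cite[Section 7.2]{O} and \cite[Section 4]{S}. We include it to
fix the normalization.

\subsection{Fixed quasimaps}\label{fixsec}
Consider a point of $\qm^d_{p_2}$ which is fixed by $\bT\times\C^*_q$ and takes the
value $\lambda$ at $p_2$. Since the weights $\varphi_\Box$ are distinct, $\qmV$ splits
into line bundles indexed by the boxes of $\lambda$, and the quasimap is rigidly
determined by their degrees $\dd=(d_\Box)$. The framing maps nontrivially to the corner
box of each nonempty diagram, and the box $(i,j)$ maps nontrivially to the boxes
$(i+1,j)$ and $(i,j+1)$ when they are present. So the degrees which occur are the
\textit{stable} ones: $d_\Box\geq0$, and within each diagram $d_{(i,j)}$ is weakly
increasing in $i$ and in $j$. We write $|\dd|=\sum d_\Box=d$. The characters of
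$\qmV|_{p_1}$ and of the framing are
$$
\tb_\dd=\sum_{\Box\in\lambda}\varphi_\Box\,q^{d_\Box},\qquad \tw=a_1+\dots+a_r,
$$
and the character of $\qmV|_{p_2}$ is $\tb_{\mathbf 0}$.

\subsection{Virtual tangent space}
Let $*$ invert all weights, and put
\begin{equation}\label{Sfun}
S_\dd=\tw^*\tb_\dd+\hbar^{-1}\tw\,\tb_\dd^*-(1-t_1^{-1})(1-t_2^{-1})\,\tb_\dd^*\tb_\dd .
\end{equation}
Then $T_\lambda X=S_{\mathbf0}$. The virtual tangent space at $(\lambda,\dd)$ is the
Euler characteristic of a virtual bundle on $\PP^1$ with fibers $S_\dd$ at $p_1$ and
$S_{\mathbf0}$ at $p_2$:
$$
T^{\mathrm{vir}}=\frac{S_\dd}{1-q^{-1}}+\frac{S_{\mathbf0}}{1-q}
=T_\lambda X+\frac{S_\dd-S_{\mathbf0}}{1-q^{-1}} .
$$
Multiply out (\ref{Sfun}), without cancelling, into terms $\epsilon\,uq^e$, where
$\epsilon=\pm1$ and $u$ is a character of $\bT$. Let $E(\dd)$ be the list of triples
$(\epsilon,u,e)$ with $e>0$. It consists of:
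\begin{itemize}
\item the triples $(+1,\ \varphi_\Box/a_k,\ d_\Box)$, for $d_\Box>0$ and
$1\leq k\leq r$;
\item for each pair of boxes with $e=d_\Box-d_{\Box'}>0$, the four triples
$$
(-1,w,e),\quad(+1,w/t_1,e),\quad(+1,w/t_2,e),\quad(-1,w/\hbar,e),
\qquad w=\varphi_\Box/\varphi_{\Box'} .
$$
\end{itemize}
This list has two properties:
\begin{equation}\label{props}
\sum_{E(\dd)}\epsilon\,e=r|\dd|,\qquad\qquad \hbar u\neq1\ \text{ for every triple.}
\end{equation}
The first holds because the four signs add up to zero. The second is clear for
$u=\varphi_\Box/a_k$. For the other triples, $\hbar u=1$ would mean
$\varphi_{\Box'}/\varphi_\Box\in\{1,t_1,t_2,t_1t_2\}$, and then stability would give
$d_{\Box'}\geq d_\Box$.

The terms of (\ref{Sfun}) with negative powers of $q$ are
$\epsilon\,(\hbar u)^{-1}q^{-e}$ for $(\epsilon,u,e)\in E(\dd)$. Consequently
\begin{equation}\label{tvir}
T^{\mathrm{vir}}=T_\lambda X+\sum_{E(\dd)}\epsilon\sum_{i=1}^{e}
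\Big(uq^i-(\hbar uq^{i-1})^{-1}\Big),
\end{equation}
and by (\ref{props}) no weight here is trivial.

\subsection{Explicit formula for the bare vertex}\label{explsec}
Let $\hat a(w)=(w^{1/2}-w^{-1/2})^{-1}$ for a weight $w$, and extend $\hat a$ so that
it takes sums to products. By the localization formula, the point $(\lambda,\dd)$
contributes
$$
\hbar^{nr/2}\ \hat a\big(T^{\mathrm{vir}}-T_\lambda X\big)\
\tau\big(\varphi_\Box q^{d_\Box}\big)\ q^{-r|\dd|/2}\,\big((-1)^rz\big)^{|\dd|}
$$
to the restriction of $V^{(\tau)}$ to $\lambda$. The factor $q^{-r|\dd|/2}$ comes from
the polarization term in $\vss$, see \cite[(6.1.9)]{O}. We have
$$
\hat a\Big(uq^i-(\hbar uq^{i-1})^{-1}\Big)
=-\Big(\frac q\hbar\Big)^{1/2}\,\frac{1-\hbar uq^{i-1}}{1-uq^i}.
$$
So (\ref{props}) and (\ref{tvir}) give
\begin{equation}\label{bdv}
V^{(\tau)}\big|_\lambda=\hbar^{nr/2}\sum_{\dd\ \mathrm{stable}}y^{|\dd|}\,
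\tau\big(\varphi_\Box q^{d_\Box}\big)\prod_{E(\dd)}[u]_e^{\,\epsilon},
\qquad [u]_e=\prod_{i=1}^e\frac{1-\hbar uq^{i-1}}{1-uq^i}.
\end{equation}

\subsection{Proof of Theorem \ref{expth}}\label{pfexp}
Fix $\lambda$. Every function $\dd$ from its boxes to $\Z_{\geq0}$ can be written
uniquely as
$$
\dd=m_1\mathbf 1_{I_1}+\dots+m_s\mathbf 1_{I_s},\qquad
I_1\supsetneq\dots\supsetneq I_s\neq\varnothing,\quad m_j\geq1,\quad s\geq0,
$$
where $\mathbf 1_I$ is the indicator function of a set of boxes $I$. There are finitely
many chains $(I_j)$. The chain determines the signs of all $d_\Box$ and of all
$d_\Box-d_{\Box'}$. Hence it determines whether $\dd$ is stable, and it determines the
pairs $(\epsilon,u)$ in $E(\dd)$. For a fixed chain, each $e$ is the sum of a fixed
nonempty subset of $m_1,\dots,m_s$.

Fix a chain and a monomial $\prod x_\Box^{b_\Box}$ of $\tau$. Put $k_j=|I_j|$ and
$l_j=\sum_{\Box\in I_j}b_\Box$, so that
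\begin{equation}\label{bounds}
n\geq k_1>\dots>k_s\geq1,\qquad -k_j\alpha\leq l_j\leq k_j\beta .
\end{equation}
By (\ref{bdv}), $V^{(\tau)}|_\lambda$ is a finite $\bF$-linear combination of the
series
\begin{equation}\label{cone}
\Sigma=\sum_{m_1,\dots,m_s\geq1}\ \prod_{j=1}^s\big(y^{k_j}q^{l_j}\big)^{m_j}
\prod_{E(\dd)}[u]_e^{\,\epsilon}.
\end{equation}
It is enough to prove the assertions of the theorem for $D_\tau\Sigma$.

\medskip\noindent\textit{Expansion at $q=0$.}
The expansion of $[u]_e$ is $g_u(q,q^e)$, where
$$
g_u(q,\xi)=\prod_{i\geq1}
\frac{(1-\hbar uq^{i-1})(1-uq^i\xi)}{(1-uq^i)(1-\hbar uq^{i-1}\xi)}\in\bF[[q,\xi]].
$$
The constant term $1-\hbar u$ is nonzero by (\ref{props}), so $g_u$ is invertible in
$\bF[[q,\xi]]$. Each $q^e$ is a product of some of the $q^{m_j}$. Therefore
$$
\Big(\prod_{E(\dd)}[u]_e^{\,\epsilon}\Big)_0=\sum_{\nu\in\Z_{\geq0}^s}\Phi_\nu(q)\,
q^{\nu_1m_1+\dots+\nu_sm_s},
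$$
with series $\Phi_\nu\in\bF[[q]]$ which do not depend on the $m_j$. Only finitely many
$(m_j)$ contribute to a given power of $z$ in (\ref{cone}), so we may exchange the two
sums. Summing the geometric series in each $m_j$, we get
\begin{equation}\label{summed}
\Sigma_0=\sum_{\nu\in\Z_{\geq0}^s}q^{|\nu|}\,\Phi_\nu(q)
\prod_{j=1}^s\frac{y^{k_j}q^{l_j}}{1-y^{k_j}q^{l_j+\nu_j}},
\qquad |\nu|=\nu_1+\dots+\nu_s .
\end{equation}
A denominator with $l_j+\nu_j\geq0$ is invertible in $\bR[[q]]$. By (\ref{bounds}), the
denominators with $l_j+\nu_j<0$ are among the factors $1-q^{-l}y^k$ of $D_\tau$, and
different $j$ give different factors. So $D_\tau$ times the $\nu$-th term of
(\ref{summed}) lies in $q^{|\nu|-C}\,\bR[[q]]$, with $C$ independent of $\nu$. Each
power of $q$ then receives contributions from only finitely many $\nu$, and
$$
D_\tau\Sigma_0\in q^{-C}\,\bR[[q]].
$$
If $\alpha=0$, then all $l_j\geq0$ and $D_\tau\in\bF[z,q]$, so we can take $C=0$.

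\medskip\noindent\textit{Expansion at $q=\infty$.}
We have
$$
[u]_e=\Big(\frac\hbar q\Big)^{e}\ \prod_{i=1}^e
\frac{1-\hbar^{-1}u^{-1}q^{-(i-1)}}{1-u^{-1}q^{-i}} .
$$
By (\ref{props}), the prefactors multiply to $(\hbar/q)^{r|\dd|}$, where
$|\dd|=\sum k_jm_j$. Thus $\Sigma$ again has the form (\ref{cone}), with
$$
(q,\ \hbar,\ u,\ y,\ l_j)\quad\text{replaced by}\quad
(q^{-1},\ \hbar^{-1},\ u^{-1},\ \hbar^ry,\ rk_j-l_j),
$$
and the same argument applies. The denominators to be cleared are now
$1-q^l\hbar^{rk_j}y^{k_j}$ with $1\leq l\leq l_j-rk_j\leq k_j(\beta-r)$, and these are
factors of $D_\tau$. Hence $D_\tau\Sigma_\infty\in q^{C'}\bR[[q^{-1}]]$ for some $C'$.
If $\beta=0$, then all $rk_j-l_j\geq0$ and $D_\tau\in\bF[z,q^{-1}]$, so we can take
$C'=0$. \qed

\subsection{Final comments}
The proof of Theorem \ref{ratth} is complete. We close with an example and a
consequence.

Let $n=r=1$. Then (\ref{bdv}) reads
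$V^{(x^m)}=\hbar^{1/2}\sum_{d}\,[1]_d\,(q^my)^d$. For $m=0$, the terms with $d>0$ are
regular at $q=0$ and vanish at $q=\infty$. By (\ref{proper}), (\ref{cap}) and
Proposition \ref{psilim}, it follows that $\cv^{(1)}=\hbar^{1/2}$. The $q$-binomial
theorem then gives, for $m\geq0$,
$$
\cv^{(x^m)}=\hbar^{1/2}\,\frac{V^{(x^m)}}{V^{(1)}}
=\hbar^{1/2}\prod_{l=0}^{m-1}\frac{1-q^ly}{1-q^l\hbar y}.
$$
So every factor of $D_{x^m}$ is needed. The example also shows that the capped vertex
depends on $q$ when $m\geq2$. The right side of the last displayed formula in
\cite[Section 1.6]{S} does not involve $q$, so that formula cannot hold as written for
all descendents. Our proof does not rely on it, or on any other result of \cite{S}.

Finally, rationality of the quantum difference equation, which is an input in
\cite{S}, follows from Theorem \ref{ratth}. Indeed, (\ref{bdv}) gives
$V^{(x_1\cdots x_n\tau)}(z)=\det\tb\cdot V^{(\tau)}(qz)$. Hence the operator
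$\Psi(z)\det\tb\ \Psi(qz)^{-1}$ sends $\cv^{(\tau)}(qz)$ to
$\cv^{(x_1\cdots x_n\tau)}(z)$. By (\ref{pm}), the vectors
$\cv^{(\tau^+_\lambda)}(qz)$ form a basis, so the matrix of this operator has entries
in $\bF(q,z)$.

\begin{thebibliography}{99}

\bibitem{AO}
M.~Aganagic and A.~Okounkov.
\newblock Quasimap counts and Bethe eigenfunctions.
\newblock {\em Mosc. Math. J.}, 17(4):565--600, 2017.

\bibitem{AS}
J.~Ayers and A.~Smirnov.
\newblock Capped vertex functions for $\mathrm{Hilb}^n(\C^2)$.
\newblock arXiv:2406.00498, 2024.

\bibitem{CG}
T.~Coates and A.~Givental.
\newblock Quantum Riemann--Roch, Lefschetz and Serre.
\newblock {\em Ann. of Math.}, 165(1):15--53, 2007.

\bibitem{DKK}
H.~Dinkins, I.~Karpov, and V.~Krylov.
\newblock The quantum Hikita conjecture via quasimaps.
\newblock arXiv:2608.16746, 2026.

\bibitem{G}
M.~Guest.
\newblock Quantum cohomology via $D$-modules.
\newblock {\em Topology}, 44(2):263--281, 2005.

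\bibitem{IMT}
H.~Iritani, T.~Milanov, and V.~Tonita.
\newblock Reconstruction and convergence in quantum $K$-theory via difference
equations.
\newblock {\em Int. Math. Res. Not.}, 2015. arXiv:1309.3750.

\bibitem{O}
A.~Okounkov.
\newblock Lectures on $K$-theoretic computations in enumerative geometry.
\newblock In {\em Geometry of moduli spaces and representation theory}, volume~24 of
{\em IAS/Park City Math. Ser.} Amer. Math. Soc., 2017. arXiv:1512.07363.

\bibitem{OS}
A.~Okounkov and A.~Smirnov.
\newblock Quantum difference equation for Nakajima varieties.
\newblock {\em Invent. Math.}, 229:1203--1299, 2022.

\bibitem{PP}
R.~Pandharipande and A.~Pixton.
\newblock Descendents on local curves: rationality.
\newblock {\em Compos. Math.}, 149(1):81--124, 2013.

\bibitem{S}
A.~Smirnov.
\newblock Rationality of capped descendent vertex in $K$-theory.
\newblock arXiv:1612.01048, 2016.

\bibitem{St}
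R.~Stanley.
\newblock Ordered structures and partitions.
\newblock {\em Mem. Amer. Math. Soc.}, 119, 1972.

\bibitem{Z}
T.~Zhu.
\newblock Rationality of the $K$-theoretical capped vertex function for Nakajima quiver
varieties.
\newblock arXiv:2411.17665, 2024.

\bibitem{W}
{\em Wall-crossing for quantum loop groups and quantum difference equations}.
\newblock Preprint, arXiv:2612.28971, 2026.

\end{thebibliography}

\end{document}
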